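\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\graft}[1]{\leftarrow_{#1}}

\begin{document}

\title[Rooted trees form a free Lie algebra]
{A short proof that the labelled rooted trees form a free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafting makes the species $\calT$ of labelled rooted trees into a twisted Lie
algebra. Chapoton proved that it is free, and Bergeron and Livernet proved that,
once the labels are ordered, the trees whose root is smaller than all its
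children are free generators. We give a short proof of both results. The
expansion of a single bracket shows that these trees generate, and a bijection
shows that there is no room for a relation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A pre-Lie algebra is a vector space with a product $*$ whose associator
$(x*y)*z-x*(y*z)$ is symmetric in $y$ and $z$. The commutator of such a product
is a Lie bracket. By a theorem of Chapoton and Livernet \cite{CL01}, the operad
of pre-Lie algebras is the species $\calT$ of labelled rooted trees, so that
free pre-Lie algebras have bases of trees.

In characteristic zero these algebras are also free as Lie algebras. This goes
back to Foissy \cite{F02}, who worked with the Hopf algebra of rooted trees. At
the level of species the statement reads
$$\calT\cong\Lie\circ\calF,$$
and Chapoton \cite{C10} obtained it by computing the homology of $\calT$ with
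two spectral sequences. Bergeron and Livernet \cite{BL10} then made $\calF$
explicit: it has a basis of trees whose root is smaller than all its children.
Their proof determines by induction the leading tree of every Lyndon bracket of
generators, and shows by a second induction that every tree arises in this way.
Dotsenko later derived freeness from the theory of Gr\"obner bases and Koszul
duality for operads \cite{D13}. He also identified the species of generators
with a free operad, by means of a filtration of bimodules \cite{D23}.

The aim of this note is to prove the theorem of Bergeron and Livernet in two
paragraphs, using nothing about Lie algebras beyond the formula
$\dim\Lie[n]=(n-1)!$. We expand no iterated bracket, and we need no homology,
Gr\"obner basis or generating function. The new observation is that one
commutator rewrites any tree which is not a generator in terms of trees having
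either a smaller root, or the same root with fewer children. This gives
surjectivity at once, and injectivity follows by counting.

The other ingredients are known. Cutting an edge between the root and a smaller
child is a step of the proof in \cite{BL10}. The decomposition that we use for
counting is that of Seo and Shin \cite[Section 3]{SS}, and it rests on the
maximal decreasing subtree of Chauve, Dulucq and Guibert \cite{CDG00}. The
scheme of comparing dimensions across a surjection is used in \cite{C10} and
\cite{D23}.

Section~\ref{S:trees} fixes the notation. The theorem is proved in
Section~\ref{S:ordered}, and its form for species is deduced in
Section~\ref{S:species}. For completeness, Section~\ref{S:comp} checks that the
generators form a nonsymmetric operad. Numbered references to \cite{BL10} follow
the arXiv version.

\section{Labelled rooted trees and their bracket}\label{S:trees}

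We work over a field $\Bbbk$, which is arbitrary unless we say otherwise. A
species is a functor from finite sets and bijections to finite dimensional
vector spaces. All our species vanish on the empty set.

For a nonempty finite set $S$, let $\calT[S]$ be the vector space with basis the
rooted trees with vertex set $S$. In examples, $r(T_1,\ldots,T_k)$ is the tree
with root $r$ and branches $T_1,\ldots,T_k$, listed in any order. Thus $2(1,3)$
has root $2$ with two children, and $2(3(1))$ is a path.

\begin{defi}
Let $T$ and $Y$ be trees on disjoint sets and let $v$ be a vertex of $T$. We
write $T\graft{v}Y$ for the tree obtained by making the root of $Y$ a new child
of $v$. Its root is the root of $T$. We set
$$T*Y=\sum_{v\in T}T\graft{v}Y,\qquad [T,Y]=T*Y-Y*T,$$
and extend both operations bilinearly.
\end{defi}

The associator $(T*Y)*Z-T*(Y*Z)$ is the sum of all ways to attach both $Y$ and
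$Z$ to vertices of $T$, which is symmetric in $Y$ and $Z$. Hence the bracket
satisfies the Jacobi identity, and $\calT$ is a Lie algebra in species, also
called a twisted Lie algebra.

Let $\Lie[X]$ be the multilinear part of the free Lie algebra on a nonempty
finite set $X$. It is classical \cite[Chapter 5]{R93} that over any commutative
ring it has a basis with $(|X|-1)!$ elements, for instance the bracketed Lyndon
words that use each letter once. In particular
\begin{equation}\label{eq:dimLie}
\dim\Lie[X]=(|X|-1)!\,.
\end{equation}

Suppose that a subspace $\calG[I]\subseteq\calT[I]$ is given for each nonempty
$I\subseteq S$. We put
\begin{equation}\label{eq:comp}
\Lie\circ\calG[S]=\bigoplus_{\Phi\vdash S}\Lie[\Phi]\otimes
\bigotimes_{I\in\Phi}\calG[I],
\end{equation}
where $\Phi$ runs over the set partitions of $S$. This space is spanned by the
formal iterated brackets of elements of $\calG$ whose label sets partition $S$.
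Evaluating these brackets in $\calT$ defines a linear map
$$\Xi\colon\Lie\circ\calG[S]\longrightarrow\calT[S].$$
It is defined in the same way for the subsets of $S$, and it preserves brackets.
When $\calG$ is a subspecies of $\calT$, the species $\Lie\circ\calG$ is the
free twisted Lie algebra on $\calG$, and $\Xi$ is a morphism of twisted Lie
algebras.

\section{$\calT[S]\cong\Lie\circ\calF[S]$ for an ordered set $S$}
\label{S:ordered}

In this section $S$ is a nonempty finite linearly ordered set, and its subsets
carry the induced order. We borrow the following name from \cite{SS}.

\begin{defi}
A \emph{local minimum tree} is a tree whose root is smaller than each of its
children. The span of these trees in $\calT[S]$ is denoted by $\calF[S]$. A
\emph{local minimum forest} on $S$ is a set of local minimum trees whose vertex
sets partition $S$.
\end{defi}

\begin{exa}\label{e:F3}
A single vertex is a local minimum tree. On $\{1,2,3\}$ there are four of them:
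$1(2,3)$, $1(2(3))$, $1(3(2))$ and $2(3(1))$.
\end{exa}

Using the basis of trees in each $\calF[I]$, formula \eqref{eq:comp} becomes
\begin{equation}\label{eq:forests}
\Lie\circ\calF[S]=\bigoplus_{F}\Lie[F],
\end{equation}
where $F$ runs over the local minimum forests on $S$. We write $|F|$ for the
number of trees of $F$.

\begin{theo}[{\cite[Theorem 2.3]{BL10}}]\label{th:main}
The map $\Xi\colon\Lie\circ\calF[S]\to\calT[S]$ is an isomorphism of vector
spaces.
\end{theo}

\begin{proof}
\emph{The map is onto.} We use induction on $|S|$. Suppose that some trees on
$S$ lie outside the image. Among them choose $T$ with the smallest possible root
$b$ and, subject to this, with the fewest children of $b$. Since $T$ is not a
local minimum tree, $b$ has a child $a<b$. Deleting the edge between them leaves
a tree $A$ with root $a$ and a tree $B$ with root $b$. As $T=B\graft{b}A$, the
definition of the bracket gives
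\begin{equation}\label{eq:key}
T=[B,A]+\sum_{w\in A}A\graft{w}B-\sum_{v\in B,\ v\neq b}B\graft{v}A .
\end{equation}
The trees $A$ and $B$ have fewer vertices than $T$, so by induction $[B,A]$ is
in the image. The trees of the first sum have root $a<b$. Those of the second
sum have root $b$, with one child fewer than in $T$. By the choice of $T$ they
are all in the image. Hence so is $T$, a contradiction.

\smallskip
\emph{The two spaces have the same dimension.} Call a tree \emph{decreasing} if
every child is smaller than its parent. In a tree $T$ on $S$, the decreasing
paths that start at the root form a decreasing subtree $D$, possibly reduced to
the root. Erasing the edges of $D$ leaves a forest $F$ whose roots are the
vertices of $D$. The erased edges are exactly those from a vertex of $D$ to a
smaller child, so $F$ is a local minimum forest. Conversely, take any local
minimum forest $F$ on $S$ and any decreasing tree $D$ on its set of roots. Their
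union is a tree on $S$, rooted at the root of $D$. A path from this root can
leave $D$ only by an increasing step, so the construction above gives back $F$
and $D$. Thus the trees on $S$ are in bijection with the pairs $(F,D)$. A
decreasing tree on $\ell$ given labels is a choice of a larger parent for each
label except the largest, so there are $1\cdot2\cdots(\ell-1)$ of them. By
\eqref{eq:dimLie} and \eqref{eq:forests},
$$\dim\calT[S]=\sum_F(|F|-1)!=\dim\Lie\circ\calF[S].$$
The surjection $\Xi$ is therefore bijective.
\end{proof}

\begin{exa}
For the tree $T=4(2(6(1)),3,5)$ the bijection gives $D=4(2,3)$ and
$F=\{4(5),\,2(6(1)),\,3\}$. On $\{1,2,3\}$ there are four local minimum forests
with one tree, three with two trees and one with three trees, and indeed
$4\cdot0!+3\cdot1!+1\cdot2!=9$.

Repeated use of \eqref{eq:key} computes $\Xi^{-1}$. For instance
\begin{align*}
3(1,2)&=[3(1),2]+2(3(1))-3(1(2)),\\
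3(1(2))&=[3,1(2)]+1(2,3)+1(2(3)),\\
3(1)&=[3,1]+1(3),
\end{align*}
and therefore
$$3(1,2)=[[3,1],2]+[1(3),2]-[3,1(2)]+2(3(1))-1(2,3)-1(2(3)).$$
\end{exa}

\begin{rems}
(1) By \eqref{eq:forests}, any choice of bases of the spaces $\Lie[F]$ yields a
basis of $\calT[S]$. Ordering the trees of each $F$ by decreasing roots and
taking the Lyndon brackets, we get the basis constructed in \cite{BL10}. The
leading terms of its elements, which are computed there, play no part here.

(2) The theorem and its proof hold over $\mathbb Z$, or over any commutative
ring, because a surjection between free modules of the same finite rank is
bijective.
\end{rems}

\section{$\calT\cong\Lie\circ\calF$ with the symmetric group actions}
\label{S:species}

The subspace $\calF[S]$ depends on the order of $S$. To remove this dependence,
consider the subspecies $[\calT,\calT]$ of $\calT$. Its component on $S$ is
spanned by the brackets $[x,y]$ with $x\in\calT[I]$, $y\in\calT[J]$ and
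$S=I\sqcup J$.

\begin{coro}[{\cite[Corollary 3.1]{BL10}}]\label{co:split}
For every linear order on $S$ we have
$\calT[S]=\calF[S]\oplus[\calT,\calT][S]$.
\end{coro}

\begin{proof}
The isomorphism $\Xi$ sends the summands of \eqref{eq:forests} with $|F|=1$ onto
$\calF[S]$, and those with $|F|\geq2$ into $[\calT,\calT][S]$. The image of the
latter summands contains every bracket $[x,y]$ as above, since $\Xi$ is onto for
$I$ and for $J$.
\end{proof}

As in \cite{BL10}, we now regard $\calF$ as a species by identifying it with
$\calT/[\calT,\calT]$. The local minimum trees form a basis of this quotient.
The last step is the argument of \cite[Section 5]{C10}, with the dimensions
supplied by Theorem~\ref{th:main}.

\begin{coro}[{\cite{C10}, \cite[Corollary 3.3]{BL10}}]\label{co:species}
Let $\Bbbk$ have characteristic zero. Then $\calT\cong\Lie\circ\calF$ as
species, and even as twisted Lie algebras. More precisely, $[\calT,\calT]$ has a
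complementary subspecies $\calG\cong\calF$ in $\calT$, and for every such
$\calG$ the morphism $\Xi\colon\Lie\circ\calG\to\calT$ is an isomorphism.
\end{coro}

\begin{proof}
A complement exists by Maschke's theorem for the symmetric groups, and any
complement $\calG$ is isomorphic to $\calT/[\calT,\calT]=\calF$. The image of
$\Lie\circ\calG[S]$ contains $\calG[S]$. By induction on $|S|$ it also contains
$[\calT,\calT][S]$, so it is all of $\calT[S]$. Since
$\dim\calG[I]=\dim\calF[I]$ for all $I$, formula \eqref{eq:comp} and
Theorem~\ref{th:main} give $\dim\Lie\circ\calG[S]=\dim\calT[S]$. Hence $\Xi$ is
bijective.
\end{proof}

\begin{rems}
(1) Some hypothesis on $\Bbbk$ is needed. The space $\Lie\circ\calF[\{1,2\}]$ is
a direct sum of two lines, each stable under the transposition. In
characteristic $2$ the transposition therefore acts on it trivially, whereas it
exchanges the trees $1(2)$ and $2(1)$.

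(2) For a vector space $V$, put
$\calT(V)=\bigoplus_n\calT[\{1,\ldots,n\}]\otimes_{S_n}V^{\otimes n}$, and
define $\calF(V)$ likewise. By \cite{CL01}, $\calT(V)$ is the free pre-Lie
algebra on $V$. In characteristic zero, Corollary~\ref{co:species} shows that it
is the free Lie algebra on $\calF(V)$. For $\dim V=1$ this is the theorem of
Foissy \cite{F02}.
\end{rems}

\section{Compositions in $\calF$}\label{S:comp}

We return to an arbitrary field and to the subspaces
$\calF[S]\subseteq\calT[S]$. Let $T$ and $Y$ be trees on disjoint ordered sets
$I$ and $J$, and let $i\in I$. The composition $T\circ_iY$ of \cite{CL01} is the
sum of all the trees obtained as follows. The vertex $i$ is replaced by $Y$. The
parent of $i$, if there is one, becomes the parent of the root of $Y$, and each
child of $i$ becomes a child of some vertex of $Y$. The new labels are ordered
by inserting $J$ as an interval in the place of $i$.

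The next statement does not depend on Theorem~\ref{th:main}. Its proof is the
relevant special case of the argument in \cite[Section 4]{BL10}.

\begin{prop}[{\cite[Corollary 4.2]{BL10}}]
The spaces $\calF[\{1,\ldots,n\}]$, for $n\geq1$, form a nonsymmetric suboperad
of $\calT$.
\end{prop}

\begin{proof}
The unit is a single vertex, so it lies in $\calF$. Let $T$ and $Y$ be local
minimum trees, let $r$ be the root of $Y$, and let $Z$ be a term of
$T\circ_iY$. If $i$ is not the root of $T$, then $Z$ has the root of $T$, with
the same children except that $i$ may be replaced by $r$. Now $r$ compares with
this root as $i$ does. If $i$ is the root of $T$, then $Z$ has root $r$. A child
of $r$ in $Z$ is then either a child of $r$ in $Y$, or a child of $i$ in $T$,
which exceeds $i$ and hence all of $J$. In both cases $Z$ is a local minimum
tree.
\end{proof}

\end{document}
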